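\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\N}{\mathcal N}
\newcommand{\PS}{\mathcal P}

\begin{document}

\title{A Short Proof of the Growth Rate Gap for Stable Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Han and Liu that a non-elementary
Morse local-to-global group with non-empty Morse boundary has a strictly larger
growth rate than each of its infinite-index stable subgroups. The Morse boundary
and the free product of the original argument are replaced by a pigeonhole
argument on cosets and one inequality between Poincar\'e series. For infinite
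subgroups the proof is self-contained, does not need cocompactness, and uses
only the weak form of the local-to-global property.
\end{abstract}

\section{Introduction}

In a hyperbolic space, one can check that a path is a quasi-geodesic by looking
at its subpaths of a fixed length. Russell, Spriano, and Tran \cite{RST22} call
a space Morse local-to-global if Morse quasi-geodesics can be recognized in the
same way. Their examples include mapping class groups, CAT(0) spaces and closed
$3$-manifold groups. This paper concerns the growth of the stable subgroups,
in the sense of Durham and Taylor \cite{DT15}, of groups acting on such spaces.

Let a group $G$ act by isometries on a geodesic metric space $(X,d)$ with
basepoint $o$, and write
\[|g|=d(o,go),\qquad B(n)=\{g\in G:|g|\le n\}.\]
The action is \emph{proper} if every $B(n)$ is finite, and \emph{geometric} if
it is also cocompact. For a proper action, a subset $A\subseteq G$ has
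\emph{growth rate}
\[\omega(A)=\limsup_{n\to\infty}\frac1n\log\sharp(A\cap B(n)),\]
and every basepoint gives the same value. By \emph{non-elementary} we mean not
virtually cyclic.

Dahmani, Futer, and Wise \cite{DFW19} proved $\omega(H)<\omega(G)$ for
infinite-index quasi-convex subgroups $H$ of non-elementary hyperbolic groups
$G$, and Legaspi \cite{Leg24} obtained such a gap for actions with a
constricting element. Cordes, Russell, Spriano, and Zalloum \cite{CRSZ22} used
regular languages to treat stable subgroups of Morse local-to-global groups,
provided that $G$ is virtually torsion-free or $H$ is residually finite.
Ragosta \cite{Rag26} recently extended their method to all finitely generated
groups, assuming that $\langle H,g\rangle\cong H*\langle g\rangle$ for some $g$
of infinite order. The general Morse local-to-global case is due to Han and Liu.

\begin{Theorem}[{\cite[Theorem 1.1]{HL24}}]\label{main}
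Let $X$ be a geodesic Morse local-to-global space whose Morse boundary is
non-empty, and let $G$ be a non-elementary group acting geometrically on $X$.
Then every stable subgroup $H<G$ of infinite index satisfies
\[\omega(H)<\omega(G).\]
\end{Theorem}

The proof in \cite{HL24} first finds a Morse element whose fixed points avoid
the limit set of $H$. This step relies on the minimality of the action on the
Morse boundary and on the characterization of hyperbolic groups by compactness
of that boundary. It then bounds the projections between $H$ and the axis of
the element, passes to a separated net in $H$, and embeds a free product of
subsets into $G$. We prove the theorem without any of these steps. The argument
gives the following statement.

\begin{Theorem}\label{general}
Let $G$ act properly on a geodesic space with the weak Morse local-to-global
property. Then every infinite stable subgroup $H<G$ of infinite index satisfies
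$\omega(H)<\omega(G)$.
\end{Theorem}

Theorem \ref{general} is proved from the definitions, and it contains Theorem
\ref{main} whenever $H$ is infinite. For finite $H$, Theorem \ref{main} only
says that $\omega(G)>0$. We deduce this from Theorem \ref{general} and the
existence of a Morse element \cite{RST22}, which is the one result that the
proof quotes.

The idea is to append to each long $h\in H$ an element $f_h$, taken from a fixed
finite set, so that the geodesic from $ho$ back to $o$ moves away from the whole
coset orbit $hf_hHo$. The semigroup $S$ generated by the elements $hf_h$ then
meets each left coset of $H$ in a bounded number of elements. This gives an
inequality of Poincar\'e series $\PS_S(s)\PS_H(s)\le C\,\PS_S(s)$, with $C$
bounded as $s$ decreases to $\omega(G)$. Cancelling $\PS_S(s)$ shows that
$\PS_H$ converges at $\omega(G)$, which forces the gap. We never need to know
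whether $S$ is free.

Several ingredients have earlier sources. The gap criterion is a form of the
submultiplicativity argument of Dal'Bo, Peign\'e, Picaud, and Sambusetti
\cite{DPPS11}, also used in \cite{HL24}. Counting the cosets that meet a ball is
the usual way to bound the height of a subgroup \cite{GMRS98,AMST19,Tran19}.
Choosing connectors from a finite set is modelled on Yang's extension lemma
\cite{Yang19}; Ding and Yang \cite{DY26} use connectors of sublinear length for
another growth problem in Morse local-to-global groups. Finally, as in
\cite{RST22,HL24}, the local-to-global property serves to show that a
concatenation of geodesics cannot close up.

\paragraph{The structure of this paper.}
Section \ref{S2} contains the definitions and the gap criterion. In Section
\ref{S3} we choose the elements $f_h$. In Section \ref{S4} we study the
semigroup $S$ and prove both theorems.

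\section{Preliminary}\label{S2}

\subsection{Notations and conventions}

From now on $G$ acts properly by isometries on a geodesic space $(X,d)$. We put
$\N_r(A)=\{x\in X:d(x,A)\le r\}$. By properness, the distance from a point to a
non-empty subset of $Go$ is attained.

Paths are rectifiable and parametrized by arc length, and a point of a path is
understood to come with its parameter. For a path $\alpha$, we write
$\ell(\alpha)$ for its length, $\bar\alpha$ for its reverse, and $[p,q]_\alpha$
for its subpath from $p$ to $q$. The symbol $[x,y]$ stands for a chosen geodesic.

We use the conventions of \cite{HL24}. A path $\alpha$ is a
\emph{$(\lambda,c)$-quasi-geodesic} if $\ell([p,q]_\alpha)\le\lambda d(p,q)+c$
for all $p,q\in\alpha$. A \emph{Morse gauge} is a function
$M:[1,\infty)\times[0,\infty)\to[0,\infty)$. The path $\alpha$ is
\emph{$M$-Morse} if each $(\lambda,c)$-quasi-geodesic joining two points
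$p,q\in\alpha$ lies in $\N_{M(\lambda,c)}([p,q]_\alpha)$. Both properties pass
to subpaths, reverses and translates. A path with both is an
\emph{$(M;\lambda,c)$-Morse quasi-geodesic}. To say that the Morse boundary is
non-empty is just to say that $X$ contains a Morse geodesic ray.

\begin{Definition}\label{def:mltg}
The space $X$ is \emph{Morse local-to-global} if for all $M,\lambda,c$ there are
$L,M',\lambda',c'$ with the following property: if all subpaths of length at
most $L$ of a path are $(M;\lambda,c)$-Morse quasi-geodesics, then the path is
an $(M';\lambda',c')$-Morse quasi-geodesic. In the \emph{weak} Morse
local-to-global property (see \cite{DSZ25}), the conclusion is only that the
path is a $(\lambda',c')$-quasi-geodesic.
\end{Definition}

\begin{Definition}\label{def:stable}
A subgroup $H<G$ is \emph{stable} if there are a basepoint $o$, a Morse gauge
$M$ and a constant $D\ge0$ such that each $h\in H$ admits an $M$-Morse geodesic
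$[o,ho]\subseteq\N_D(Ho)$.
\end{Definition}

Given a stable subgroup, we always use this basepoint and these geodesics, and
we set $R=M(3,0)+D$. For $f\in G$ and $h,k\in H$, the points $fho$ and $fko$ are
joined by the $M$-Morse geodesic $fh[o,h^{-1}ko]\subseteq\N_D(fHo)$. Therefore
\begin{equation}\label{eq:R}
\text{every $(3,0)$-quasi-geodesic with endpoints in $fHo$ lies in $\N_R(fHo)$.}
\end{equation}

The next result is needed only when the subgroup in Theorem \ref{main} is
finite. The notions in it are invariant under equivariant quasi-isometry, so it
makes no difference whether it is stated for $X$ or for a Cayley graph of $G$.

\begin{Lemma}[{\cite[Proposition 4.8]{RST22}}]\label{lem:RST}
If $X$ is Morse local-to-global and contains a Morse geodesic ray, and the
action is geometric, then $G$ has a Morse element, that is, an element
generating an infinite cyclic stable subgroup.
\end{Lemma}

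\subsection{Growth gap criterion}

The \emph{Poincar\'e series} of $A\subseteq G$ is
$\PS_A(s)=\sum_{g\in A}e^{-s|g|}$, where $s\ge0$. It converges for
$s>\omega(A)$.

\begin{Lemma}\label{lem:gap}
Let $H$ be an infinite stable subgroup. Then $\omega(H)$ is finite, and
$\PS_H(s)<\infty$ implies $\omega(H)<s$.
\end{Lemma}

\begin{proof}
Put $b(n)=\sharp(H\cap B(n+2D))$. If $h\in H$ and $|h|\le m+n+2D$, there is a
point $x\in[o,ho]$ with $d(o,x)\le m+D$ and $d(x,ho)\le n+D$. Choose $k\in H$
with $d(x,ko)\le D$. Then $|k|\le m+2D$ and $|k^{-1}h|\le n+2D$. Hence
$b(m+n)\le b(m)b(n)$, and so $\omega(H)\le\frac1n\log b(n)$ for every $n\ge1$.

If $\PS_H(s)<\infty$, then $s>0$ because $H$ is infinite. In the sum
\[b(n)e^{-sn}=\sum_{h\in H}\mathbf 1_{\{|h|\le n+2D\}}\,e^{-sn},\]
the term indexed by $h$ is at most $e^{2sD}e^{-s|h|}$ and tends to $0$ as
$n\to\infty$. By dominated convergence, $b(n)<e^{sn}$ for some $n\ge1$. Thus
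$\omega(H)<s$.
\end{proof}

\section{Properties of Morse geodesics and cosets}\label{S3}

Throughout this section, $H$ is a stable subgroup of infinite index, with
$M,D,R$ as above. We begin with a standard nearest-point argument, which also
appears in \cite[Section 4]{HL24}. For a Morse gauge $N$, put
$N^+(\lambda,c)=N(2\lambda+1,c)$. Every $N$-Morse path is $N^+$-Morse, since a
$(\lambda,c)$-quasi-geodesic is also a $(2\lambda+1,c)$-quasi-geodesic.

\begin{Lemma}\label{lem:near}\leavevmode
\begin{enumerate}
\item[(1)] Let $\sigma$ be a $(\lambda,c)$-quasi-geodesic, and let $z$ be a
point of $\sigma$ nearest to a point $x\in X$. Then $[x,z]\cdot[z,y]_\sigma$ is
a $(2\lambda+1,c)$-quasi-geodesic for every $y\in\sigma$.
\item[(2)] A concatenation $\alpha\cdot\beta$ of two $N$-Morse paths is
$N^+$-Morse.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) It suffices to consider the subpath from $p\in[x,z]$ to $q\in[z,y]_\sigma$.
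As $z$ is also a point of $\sigma$ nearest to $p$, we have $d(p,z)\le d(p,q)$,
and so $d(z,q)\le2d(p,q)$. The subpath therefore has length at most
$d(p,q)+2\lambda d(p,q)+c$.

(2) It suffices to consider a $(\lambda,c)$-quasi-geodesic $\sigma$ from
$p\in\alpha$ to $q\in\beta$. Let $x$ be the point where $\alpha$ ends and
$\beta$ begins, and let $z$ be a point of $\sigma$ nearest to $x$. By (1), the
paths $[x,z]\cdot[z,p]_\sigma$ and $[x,z]\cdot[z,q]_\sigma$ lie within
$N^+(\lambda,c)$ of $[p,x]_\alpha$ and $[x,q]_\beta$ respectively. Together they
cover $\sigma$.
\end{proof}

The next lemma is the only place where the index of $H$ is used. It provides
finitely many cosets such that any geodesic from $o$ leaves one of them at
linear speed.

\begin{Lemma}\label{lem:escape}
Let $F\subseteq G$ consist of $\sharp B(2R)+1$ elements from distinct left
cosets of $H$, and put $r=\max_{f\in F}|f|$. For every geodesic segment $\gamma$
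starting at $o$, there is $f\in F$ such that
\begin{equation}\label{eq:escape}
d(\gamma(t),fHo)\ge t/8-r\qquad\text{for all }t\in[0,\ell(\gamma)].
\end{equation}
\end{Lemma}

\begin{proof}
If $\ell(\gamma)\le8r$, any $f$ will do. Otherwise, put $x=\gamma(2r)$. If $go$
and $g'o$ are both within $R$ of $x$, then $g^{-1}g'\in B(2R)$. So at most
$\sharp B(2R)$ elements $g\in G$ satisfy $d(x,go)\le R$, and we can choose
$f\in F$ with $d(x,fHo)>R$.

Suppose that \eqref{eq:escape} fails for this $f$ at $t=8a$. Then $a>r$, and
some $y'\in fHo$ satisfies $d(y',\gamma(8a))\le a$. The point $y=fo$ satisfies
$d(y,\gamma(0))\le r$. Let $\gamma(u)$ and $\gamma(u')$ be points of $\gamma$
nearest to $y$ and $y'$. Then $d(y,\gamma(u))\le r$ and $d(y',\gamma(u'))\le a$,
so $u\le2r\le2a$ and $u'\ge6a$. Hence the path
\[\tau=[y,\gamma(u)]\cdot\gamma|_{[u,u']}\cdot[\gamma(u'),y']\]
passes through $x$, and its middle piece has length $l\ge4a$.

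By Lemma \ref{lem:near}(1), any two consecutive pieces of $\tau$ form a
$(3,0)$-quasi-geodesic. A subpath from the first piece to the third has
endpoints at least $l-2a$ apart, and its length is at most $l+2a\le3(l-2a)$.
So $\tau$ is a $(3,0)$-quasi-geodesic with endpoints in $fHo$. Now \eqref{eq:R}
gives $d(x,fHo)\le R$, contrary to the choice of $f$.
\end{proof}

Fix such a set $F$. For each $h\in H$, let $f_h\in F$ be an element given by
Lemma \ref{lem:escape} for the reverse of $h^{-1}[o,ho]$. A \emph{corner} is a
path of the form
\[[o,ho]\cdot h[o,f_ho]\cdot hf_h\beta,\]
where $h\in H$ and $\beta\subseteq\N_D(Ho)$ is any $M$-Morse geodesic segment
starting at $o$.

\begin{Corollary}\label{cor:corner}
There are a Morse gauge $M_1$ and a constant $c_1$ such that every corner is an
$(M_1;17,c_1)$-Morse quasi-geodesic.
\end{Corollary}

\begin{proof}
After translation by $h^{-1}$, the corner becomes
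$\bar\gamma\cdot[o,fo]\cdot f\beta$, where $\gamma$ and $f=f_h$ satisfy
\eqref{eq:escape}. A $(\lambda,c)$-quasi-geodesic with endpoints on $[o,fo]$ has
length at most $\lambda r+c$. So all three pieces are $N$-Morse for
$N(\lambda,c)=\max\{M(\lambda,c),\lambda r+c\}$. By Lemma \ref{lem:near}(2),
applied twice, the corner is $M_1$-Morse for $M_1=(N^+)^+$.

Consider the subpath from $p=\gamma(t)$ to a point $q\in f\beta$. Since
$q\in\N_D(fHo)$, inequality \eqref{eq:escape} gives $t\le8(d(p,q)+r+D)$. The
length of the subpath is thus at most
\[t+r+d(fo,q)\le2t+2r+d(p,q)\le17\,d(p,q)+18r+16D.\]
Any other subpath consists of a geodesic and a piece of length at most $r$, so
its length exceeds the distance between its endpoints by at most $2r$. We may
take $c_1=18r+16D$.
\end{proof}

\section{A semigroup transverse to the cosets}\label{S4}

In this section we prove the two theorems. Assume that $X$ has the weak Morse
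local-to-global property and that $H$ is an infinite stable subgroup of infinite
index. Let $L,\lambda',c'$ be the constants that Definition \ref{def:mltg}
assigns to $(M_1;17,c_1)$. Increasing $L$ preserves their defining property, so
we assume $L\ge c'$. Put
\[H_L=\{h\in H:|h|>L\},\qquad
S=\{h_1f_{h_1}h_2f_{h_2}\cdots h_nf_{h_n}:n\ge1,\ h_i\in H_L\}\subseteq G.\]
Both sets are non-empty because $H$ is infinite.

\begin{Lemma}\label{lem:coset}
If $w,w'\in S$ and $wH=w'H$, then $|w^{-1}w'|\le L$. In particular, each left
coset of $H$ contains at most $\sharp B(L)$ elements of $S$.
\end{Lemma}

\begin{proof}
Choose an expression $w=h_1f_{h_1}\cdots h_nf_{h_n}$ with $h_i\in H_L$. Let
$\gamma_w$ be the path from $o$ to $wo$ that it labels:
\[\gamma_w=[o,h_1o]\cdot h_1[o,f_{h_1}o]\cdot h_1f_{h_1}[o,h_2o]\cdots
wf_{h_n}^{-1}[o,f_{h_n}o].\]
Define $\gamma_{w'}$ in the same way. Suppose that $k=w^{-1}w'\in H$ has
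$|k|>L$, and consider the path
\[\gamma=\gamma_w\cdot w[o,ko]\cdot\bar\gamma_{w'}\]
from $o$ to $o$. It has the form $\eta_1\kappa_1\eta_2\cdots\kappa_{m-1}\eta_m$,
where the $\eta_i$ are geodesics longer than $L$ coming from elements of $H_L$,
and the $\kappa_i$ come from elements of $F$.

If $\kappa_i$ belongs to $\gamma_w$, then $\eta_i\kappa_i\eta_{i+1}$ is a
translate of a corner. If $\kappa_i$ belongs to $\bar\gamma_{w'}$, then the
reverse of $\eta_i\kappa_i\eta_{i+1}$ is a translate of a corner. For the two
triples containing the piece $w[o,ko]$, the geodesic $\beta$ of the corner is
$[o,ko]$ and the reverse of $k^{-1}[o,ko]$ respectively.

A subpath of $\gamma$ of length at most $L$ contains no $\eta_i$ entirely, so it
lies in one of these triples. By Corollary \ref{cor:corner} it is an
$(M_1;17,c_1)$-Morse quasi-geodesic. Hence $\gamma$ is a
$(\lambda',c')$-quasi-geodesic. Its endpoints coincide, so
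$\ell(\gamma)\le c'\le L$. This contradicts $\ell(\gamma)\ge|k|>L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $\omega(H)$ is finite by Lemma \ref{lem:gap}, we may assume that
$\omega(G)$ is finite. Consider the map
\[S\times H_L\to S,\qquad(w,h)\mapsto whf_h.\]
Its fibres have at most $C=\sharp F\cdot\sharp B(L)$ elements. Indeed, given the
value $g=whf_h$, there are at most $\sharp F$ possibilities for $f_h$. Each of
them determines the coset $wH=gf_h^{-1}H$, which leaves at most $\sharp B(L)$
possibilities for $w$ by Lemma \ref{lem:coset}. Then $h=w^{-1}gf_h^{-1}$ is
determined.

Let $s>\omega(G)$, so that $0<\PS_S(s)<\infty$. As $|whf_h|\le|w|+|h|+r$, we get
\[e^{-sr}\,\PS_S(s)\,\PS_{H_L}(s)\le\sum_{(w,h)\in S\times H_L}e^{-s|whf_h|}
\le C\,\PS_S(s).\]
Thus $\PS_{H_L}(s)\le Ce^{sr}$. Letting $s$ decrease to $\omega(G)$, we obtain
$\PS_{H_L}(\omega(G))<\infty$ by monotone convergence. The set $H\setminus H_L$
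is finite, so $\PS_H(\omega(G))<\infty$, and Lemma \ref{lem:gap} gives
$\omega(H)<\omega(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $H$ is infinite, apply Theorem \ref{general}. If $H$ is finite, Lemma
\ref{lem:RST} provides an infinite cyclic stable subgroup $K$, which has
infinite index because $G$ is not virtually cyclic. Theorem \ref{general},
applied to $K$, gives $\omega(G)>\omega(K)\ge0=\omega(H)$.
\end{proof}

\end{document}
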